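\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\scal}[1]{\langle #1\rangle}
\DeclareMathOperator*{\osc}{osc}

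\title{A Short Proof of Hypoelliptic Smoothing\\ for Semilinear Stochastic PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hairer and Mattingly showed that a parabolic stochastic PDE with polynomial
nonlinearity and finite-dimensional additive noise is asymptotically strong Feller,
and has smooth finite-dimensional marginals, under a H\"ormander condition on its
admissible Lie brackets. We give a short proof of this theorem.

The gradient estimate is deduced by the Hahn--Banach theorem from the sole fact that
the Malliavin derivative has dense range. The Malliavin matrix is never inverted, and
no bound on the second variation or on a Skorokhod integral is needed. The spectral
bound on the Malliavin matrix is proved path by path, on a single random time window,
from Taylor's formula and the roughness of Brownian paths.
\end{abstract}

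\tableofcontents

\section{Introduction}

This article concerns the smoothing properties of the equation
\begin{equation}\label{e:SPDE}
 du = F(u)\,dt + G\,dW\;,\qquad F(u) = -Lu+N(u)\;,\qquad Gw=\sum_{k=1}^d w_kg_k\;,
\end{equation}
on a separable Hilbert space $\cH$. The operator $L$ is positive and selfadjoint,
$N$ is a polynomial of degree $m$ that loses fewer derivatives than $L$, and $W$ is a
standard Wiener process in $\R^d$. Since $d$ is finite, the noise reaches most
directions only through the drift. Hairer and Mattingly \cite{HM11} proved that a
bracket condition nevertheless forces the Markov semigroup $\cP_t$ of \eqref{e:SPDE}
to be asymptotically strong Feller, which is the main step towards unique ergodicity.
Our aim is to obtain their theorem by a much shorter route.

\subsection{Main result}

The hypotheses are spelled out in Section~\ref{s:ass}. Assumption~\ref{a:reg} fixes
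the regularity of $N$ and of the $g_k$. Assumption~\ref{a:bounds} provides a Lyapunov
function $V$ that controls the solution and its Jacobian. Assumption~\ref{a:hor} says
that the admissible Lie brackets of $F$ and the $g_k$ span a dense set of constant
vector fields. We write $\cC$ for the class of $C^1$ functions
$\varphi\colon\cH\to\R$ such that $(|\varphi|+\|D\varphi\|)e^{-V/2}$ is bounded.

\begin{theorem}\label{t:main}
Let Assumptions~\ref{a:reg}, \ref{a:bounds} and \ref{a:hor} hold.
\begin{enumerate}
\item For every $\kappa>0$ and $\lambda\in(0,1)$ there is a constant $C$ such that
\begin{equation}\label{e:grad}
 \|D\cP_{2n}\varphi(u)\|\le e^{\kappa V(u)}
 \Bigl(C\sqrt{\cP_{2n}\varphi^2(u)}+\lambda^n\sqrt{\cP_{2n}\|D\varphi\|^2(u)}\Bigr)
\end{equation}
for all $n\ge1$, $u\in\cH$ and $\varphi\in\cC$. In particular, $\cP_t$ is
asymptotically strong Feller.
\item For every $u_0\in\cH$, every $T>0$ and every bounded linear surjection
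$\cT\colon\cH\to\R^k$, the law of $\cT u_T$ has a $C^\infty$ density.
\end{enumerate}
\end{theorem}

This is \cite[Thm~8.1]{HM11}, the precise form of the Meta-Theorem of that paper, with
the bracket condition read as in Remark~\ref{r:brackets} below. Three of its hypotheses
turn out to be unnecessary: the moment bound on the second variation, the coercivity of
$V$, and the restriction $\beta_\star>a-1$ in the second part. Moreover, $\kappa$ and
$\lambda$ are now arbitrary. We also reprove the main technical result
\cite[Thm~6.7]{HM11}, which allows non-constant brackets, as Theorem~\ref{t:mall}.
The intermediate criterion \cite[Thm~5.5]{HM11} is bypassed and is not reproved.

\begin{remark}\label{r:brackets}
In \cite[Assumption~D.2]{HM11}, the bracket condition is phrased as follows. Let $N_m$
be the symmetric $m$-linear leading part of $N$, with $m\ge2$, and let $A_\infty$ be
the smallest set that contains the $g_k$ and is stable under $N_m$. Then the $g_k$
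should be smooth and $A_\infty$ should span a dense subspace. The proof there treats
the elements of $A_\infty$ as admissible brackets, so what it uses is
Assumption~\ref{a:hor}. Proposition~\ref{p:jacobi} justifies this identification when
the index $\gamma_\star$ of Assumption~\ref{a:reg} is infinite, as it is for the
Navier--Stokes and reaction-diffusion equations treated in \cite{HM11}. When
$\gamma_\star$ is finite, $N_m(h_1,\dots,h_m)$ is in general reached through
non-constant brackets whose admissibility is not automatic. This point is not addressed
in \cite{HM11}, and we do not settle it either: for finite $\gamma_\star$ we assume
Assumption~\ref{a:hor} itself.
\end{remark}

\subsection{Where the smoothing estimate comes from}

Let $J$ and $\cA$ be the derivatives of $u_1$ with respect to the initial condition and
to the noise. Following \cite{HM06,HM11}, one looks for a random control $h$ such that
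$J\xi-\cA h$ is small, and then integrates by parts. In those works, $h$ is built from
a regularised inverse of the Malliavin matrix $\cM=\cA\cA^*$. This calls for a
quantitative spectral bound, a splitting into high and low modes, and an estimate on
the Malliavin derivative of the control over an infinite time horizon.

We do not construct $h$ at all. If $\cA$ has almost surely dense range, then the
Hahn--Banach theorem shows that the vectors $\cA h$, with $h$ smooth and cylindrical,
are dense in $L^3(\Omega;\cH)$. The cost of such a control is finite for trivial
reasons. Finitely many controls serve for a compact set of data, and parabolic
smoothing puts the data in a compact set with high probability. This gives a gradient
bound over two units of time, which we iterate.

The principle that dense range and compactness can replace quantitative inversion is
not new. It underlies the work of Kuksin, Nersesyan and Shirikyan \cite{KNS20} on
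bounded noise, and spectral bounds without a rate were used for jump noise in
\cite{PZZ24}. The closest works are those of Lian, Liu and Lu \cite{LLL26} and of Liu
and Lu \cite{LL26}, who use this principle for white noise to construct couplings. In
\cite{LLL26} this is done by patching finite-rank shifts of the Wiener path and
applying Ramer's theorem. Liu and Xiang \cite{LX26} derive a gradient bound for
Lipschitz nonlinearities from an observability inequality that is uniform in the path,
again through a regularised inverse. What we add is that the patching, the change of
measure and the inverse can all be replaced by one duality argument, and that this
argument yields the full estimate \eqref{e:grad}.

\subsection{Where the bound on the Malliavin matrix comes from}

As in \cite{Oco88,MP06,BM07,HM11}, we use the backward adjoint equation, and as in the
last three of these we expand in powers of $W$. The proof in \cite{HM11} rests on a
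theorem about Wiener polynomials and tracks families of exceptional events on a time
interval that depends on the spectral parameter. Gerasimovi\v cs and Hairer \cite{GH19}
replaced that theorem by the pathwise Norris lemma of Hairer and Pillai \cite{HP13}.
They cover multiplicative noise, at the price of a rough path solution theory, a rough
Fubini theorem and a mild It\^o formula.

We borrow the notion of H\"older roughness from \cite{HP13}, and the idea of applying
it here from \cite{GH19}. For additive noise, it can be combined directly with Taylor's
formula, so that no stochastic or rough integral appears. We also work on one window
whose length is a negative power of the size of the solution. There the Jacobian is
close to $e^{-tL}$, and the outcome is a deterministic inequality.

\subsection{Structure of the article}

Section~\ref{s:setup} contains the assumptions and routine facts about the flow.
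Section~\ref{s:smooth} derives \eqref{e:grad} from the dense range property, and
Section~\ref{s:mall} bounds the Malliavin matrix. These two sections are independent of
each other and are combined in Section~\ref{s:end}. No result of \cite{HM11} is used.

\section{Functional analytic preliminaries}\label{s:setup}

\subsection{Assumptions}\label{s:ass}

For $\sigma\in\R$, let $\cH_\sigma$ be the space with norm
$\|u\|_\sigma=\|L^\sigma u\|$, and let $\cH_\infty=\bigcap_\sigma\cH_\sigma$. Our
standing hypothesis is \cite[Assumption~A.1]{HM11}.

\begin{assumption}\label{a:reg}
The operator $L$ is selfadjoint and $L\ge1$. There are $a\in[0,1)$ and
$\gamma_\star,\beta_\star\in(-a,\infty]$ with $\gamma_\star+\beta_\star>-1$ such that:
\begin{enumerate}
\item $N$ is a continuous polynomial of degree $m$ on $\cH_\infty$, and it extends
continuously to a map $\cH_{\sigma+a}\to\cH_\sigma$ for every
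$\sigma\in[-a,\gamma_\star)$.
\item For every $\sigma\in[-a,\beta_\star)$ there is $\sigma'\in[0,\gamma_\star+1)$
such that $u\mapsto DN(u)^*$ extends continuously to a map
$\cH_{\sigma'}\to\mathcal L(\cH_{\sigma+a},\cH_\sigma)$.
\item Each $g_k$ belongs to $\cH_{\gamma_\star+1}$.
\end{enumerate}
\end{assumption}

A continuous polynomial is a sum of bounded multilinear maps, so all these maps and
their derivatives grow polynomially. Let $J_{s,t}$ denote the derivative of $u_t$ with
respect to $u_s$.

\begin{assumption}\label{a:bounds}
The operator $L$ has compact resolvent, and for every $u_0$ the solution is almost
surely global. There are a measurable, locally bounded function $V\colon\cH\to\R_+$ and
constants $\eta\in[0,1)$, $C_L\ge1$ such that
\begin{equation}\label{e:lyap}
 \E\, e^{V(u_1)}\le C_L\,e^{\eta V(u_0)}\;.
\end{equation}
For all $p,\delta>0$ there is a constant $C$ such that, for all $u_0$,
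\[
 \sup_{t\le1}\E\|u_t\|^p+\E\sup_{s\le t\le1}\|J_{s,t}\|^p\le Ce^{\delta V(u_0)}\;.
\]
\end{assumption}

This is part of \cite[Assumption~D.1]{HM11}. Local boundedness of $V$ is tacit there,
since it is needed to pass from \eqref{e:grad} to the asymptotic strong Feller property.

We turn to the brackets $[P,Q]=DQ\,P-DP\,Q$. Set
$X=\bigcap_{\sigma<\gamma_\star+1}\cH_\sigma$ and
$Y=\bigcap_{\sigma<\beta_\star+1}\cH_\sigma$. Call a polynomial $Q$ on $X$
\emph{regular} if, for some $\gamma\in[-a,\gamma_\star)$ and
$\beta\in[-a,\beta_\star)$, it extends continuously to maps
\begin{equation}\label{e:regular}
 \cH_\gamma\to\cH_{-\beta-1}\qquad\text{and}\qquad \cH_{\gamma+1}\to\cH_{-\beta}\;.
\end{equation}
This property persists when $\gamma$ and $\beta$ increase, so the regular polynomials
form a vector space. It contains the constants $g_k$ and is stable under
$Q\mapsto[g_k,Q]=DQ\,g_k$. If $Q$ is regular and $u\in X$, then $[F,Q](u)$ is well
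defined in $\cH_{-\beta-1}$, with $DN(u)$ acting on $\cH_{-\beta}$ by transposition.

The space $\cB$ of \emph{admissible brackets} is the smallest vector space that
contains the $g_k$, is stable under each $[g_k,\cdot\,]$, and contains $[F,Q]$ whenever
$Q\in\cB$ and $[F,Q]$ is regular. It contains all the brackets of
\cite[Sec.~6.2]{HM11}, as one sees by iterating the identity
$[[g_k,P],Q]=[g_k,[P,Q]]-[P,[g_k,Q]]$.

\begin{assumption}\label{a:hor}
The $\cH$-valued constant vector fields in $\cB$ are dense in $\cH$.
\end{assumption}

\subsection{The solution and its linearisation}

Recall that $\|e^{-tL}\|_{\cH_\sigma\to\cH_{\sigma+r}}\le Ct^{-r}$ for $r\ge0$.
Equation \eqref{e:SPDE} is solved path by path, since $v=u-GW$ satisfies
\begin{equation}\label{e:mild}
 v_t=e^{-(t-s)L}v_s+\int_s^te^{-(t-r)L}\bigl(N(u_r)-LGW_r\bigr)\,dr\;.
\end{equation}
As $N$ maps $\cH$ to $\cH_{-a}$ with $a<1$, the contraction principle and the implicit
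function theorem apply in the usual way \cite[Ch.~3]{Hen81}. Each datum $(u_0,W)$ has a
maximal solution, which can only end by blowing up in $\cH$. The data whose solution
exists on $[0,T]$ form an open subset of $\cH\times C([0,T],\R^d)$, and on this subset
$u\in C([0,T],\cH)$ is a smooth function of the data.

The derivative of $u_t$ when $W$ is varied in the direction $\int_0^\cdot h$, with
$h\in L^2$, is
\[
 \cD_hu_t=\cA_th=\int_0^tJ_{s,t}Gh_s\,ds\;.
\]
The Malliavin matrix is $\cM_T=\cA_T\cA_T^*$, so that
\begin{equation}\label{e:M}
 \scal{z,\cM_Tz}=\sum_{k=1}^d\int_0^T\scal{J_{t,T}^*z,g_k}^2\,dt\;.
\end{equation}
The Jacobian is given by the series
\begin{equation}\label{e:dyson}
 J_{s,t}=\sum_{k\ge0}\int_{s<r_1<\dots<r_k<t}
 e^{-(t-r_k)L}DN(u_{r_k})\cdots e^{-(r_2-r_1)L}DN(u_{r_1})\,e^{-(r_1-s)L}\,dr\;.
\end{equation}
Suppose that $\|u\|\le R$ on $[s,t]$, with $R\ge1$. Then
$\|e^{-rL}DN(u)\|\le CR^mr^{-a}$. With $x=CR^m(t-s)^{1-a}$, the $k$th term therefore
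has norm at most $x^k/\Gamma(1+k(1-a))$ on $\cH$, and at most
$C(t-s)^{-a}x^k/\Gamma((k+1)(1-a))$ from $\cH_{-a}$ to $\cH$. Hence the series
converges in norm and depends continuously on $u$, uniformly in $s$ and $t$. Moreover,
there is $c_0>0$ such that $R^m(t-s)^{1-a}\le c_0$ implies
\begin{equation}\label{e:short}
 \|J_{s,t}-e^{-(t-s)L}\|\le CR^m(t-s)^{1-a}\le1\;,\qquad
 \|J_{s,t}\|_{\cH_{-a}\to\cH}\le C(t-s)^{-a}\;.
\end{equation}

\subsection{Consequences of the moment bounds}

In this subsection Assumption~\ref{a:bounds} is in force. Set
\[
 S_T=1+\sup_{t\le T}\bigl(|W_t|+\|u_t\|\bigr)+\sup_{s\le t\le T}\|J_{s,t}\|\;.
\]

\begin{lemma}\label{l:mom}
For $0<\delta\le1-\eta$, $k\ge0$ and $p,T>0$,
\begin{equation}\label{e:mom}
 \E\exp\Bigl(\delta\sum_{j=0}^kV(u_j)\Bigr)\le C_L^k\,e^{\delta V(u_0)/(1-\eta)}\;,
 \qquad \E S_T^p\le C_{p,\delta,T}\,e^{\delta V(u_0)}\;.
\end{equation}
\end{lemma}

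\begin{proof}
Let $b=\delta/(1-\eta)\le1$. By \eqref{e:lyap} and Jensen's inequality, the quantity
$\E\exp(\delta\sum_{j<k}V(u_j)+bV(u_k))$ grows at most by a factor $C_L$ when $k$
increases by one. This gives the first bound. By \eqref{e:mild} and H\"older's
inequality, for $r>1/(1-a)$,
\[
 \sup_{t\le1}\|u_t\|\le\|u_0\|+C\sup_{t\le1}|W_t|
 +C\Bigl(\int_0^1(1+\|u_t\|)^{mr}\,dt\Bigr)^{1/r}\;,
\]
which gives the second bound for $T=1$. The general case follows from the Markov
property at integer times, H\"older's inequality and the first bound.
\end{proof}

We shall differentiate along lines of data of the form $(u_0+s\xi,W)$ or
$(u_0,W+s\int_0^\cdot h)$, $s\in\R$. For almost every $W$, no point of such a line
blows up before time $T$. Indeed, by \eqref{e:mom}, Fubini's theorem and (in the second
case) the Cameron--Martin theorem, the solution exists for almost every $s$ and $S_T$
is locally integrable in $s$. On the open set of those $s$ for which the solution
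exists, $\sup_t\|\partial_su_t\|\le CS_T$. So $\sup_t\|u_t\|$ stays bounded near any
finite endpoint of a component of this set. By continuous dependence, the solution at
that endpoint cannot blow up, and there is therefore no such endpoint.

For $\varphi\in\cC$, the bounds \eqref{e:lyap} and \eqref{e:mom} show that
$J_{0,1}^*D\varphi(u_1)$ has norm at most $Ce^{V(u_0)/2}$ in $L^{3/2}(\Omega;\cH)$.
This is locally bounded in $u_0$, so we may differentiate under the expectation, and
the result is continuous in $u_0$. Thus
\begin{equation}\label{e:DP}
 \cP_1\cC\subset\cC\;,\qquad
 D\cP_1\varphi(u_0)\xi=\E\bigl[D\varphi(u_1)J_{0,1}\xi\bigr]\;.
\end{equation}

\section{Smoothing from dense range}\label{s:smooth}

The result of this section makes no reference to brackets.

\begin{theorem}\label{t:smooth}
Let Assumptions~\ref{a:reg} and \ref{a:bounds} hold. Suppose that, for every $u_0$, the
operator $\cA_1$ has dense range almost surely. Then \eqref{e:grad} holds for every
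$\kappa>0$ and $\lambda\in(0,1)$.
\end{theorem}

We work with the exponent $q=3/2$. Taking $q<2$ leaves room for H\"older's inequality
to remove the Lyapunov weights at the end.

\subsection{Compact sets of data}

A \emph{cylindrical control} is a finite sum $h=\sum_i\Theta_ik_i$, where
$k_i\in L^2([0,1],\R^d)$ is deterministic and $\Theta_i$ is a $C_b^\infty$ function of
finitely many values of $W$ on $[0,1]$. Gaussian integration by parts in the real
variable $\int k_i\,dW$ gives, for $\varphi\in\cC$,
\begin{equation}\label{e:IBP}
 \E\bigl[D\varphi(u_1)\cA_1h\bigr]=\E\bigl[\varphi(u_1)\,\cD^*h\bigr]\;,\qquad
 \cD^*h=\sum_i\Bigl(\Theta_i\int_0^1k_i\,dW-\cD_{k_i}\Theta_i\Bigr)\;.
\end{equation}
The random variable $\cD^*h$ has moments of all orders and does not depend on $u_0$.

\begin{lemma}\label{l:local}
For every compact $K\subset\cH$ and every $\eps>0$ there is a constant $C$ such that,
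for all $u_0,\zeta\in K$ and $\varphi\in\cC$,
\[
 |D\cP_1\varphi(u_0)\zeta|\le C\|\varphi(u_1)\|_{L^q}+\eps\|D\varphi(u_1)\|_{L^q}\;.
\]
\end{lemma}

\begin{proof}
Let $\Omega$ be the Wiener space over $[0,1]$ and fix $u_0$. We claim that the subspace
$\{\cA_1h: h\text{ cylindrical}\}$ is dense in $L^3(\Omega;\cH)$. Let
$Z\in L^q(\Omega;\cH)$ annihilate it. For each deterministic $k$, the integrable random
variable $\scal{Z,\cA_1k}$ is orthogonal to every $\Theta$, so it vanishes almost
surely. Letting $k$ run through a countable dense set, we find that $Z$ is almost
surely orthogonal to the range of $\cA_1$. Hence $Z=0$, and the claim follows from the
Hahn--Banach theorem.

For each pair $(u_0,\zeta)$ there is thus a cylindrical $h$ with
\begin{equation}\label{e:approx}
 \|J_{0,1}\zeta-\cA_1h\|_{L^3}<\eps\;.
\end{equation}
For fixed $h$, the random vector $J_{0,1}\zeta-\cA_1h$ is continuous in probability as
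a function of $(u_0,\zeta)$, and it is locally bounded in $L^4$ by \eqref{e:mom}. So
\eqref{e:approx} is an open condition on $(u_0,\zeta)$, and finitely many controls
suffice for all of $K\times K$. By \eqref{e:DP} and \eqref{e:IBP},
\[
 D\cP_1\varphi(u_0)\zeta=\E\bigl[\varphi(u_1)\,\cD^*h\bigr]
 +\E\bigl[D\varphi(u_1)(J_{0,1}\zeta-\cA_1h)\bigr]\;.
\]
Apply H\"older's inequality, and take for $C$ the largest of the finitely many norms
$\|\cD^*h\|_{L^3}$.
\end{proof}

\subsection{Arbitrary data}

\begin{lemma}\label{l:two}
For all $\eps,\delta>0$ there is a constant $C$ such that, for all $\varphi\in\cC$,
\[
 \|D\cP_2\varphi\|^q\le C\,\cP_2|\varphi|^q+\eps\,e^{\delta V}\,\cP_2\|D\varphi\|^q
 \qquad\text{on }\cH\;.
\]
\end{lemma}

\begin{proof}
Fix $\sigma\in(0,1-a)$. The ball $K$ of radius $r$ in $\cH_\sigma$ is compact in $\cH$,
because $L$ has compact resolvent. For $\|\xi\|=1$, Duhamel's formula gives
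$\|u_1\|_\sigma+\|J_{0,1}\xi\|_\sigma\le CS_1^m$. By \eqref{e:mom}, the event
$B=\{u_1\in K,\ J_{0,1}\xi\in K\}$ therefore satisfies
$\P(B^c)\le Cr^{-1}e^{\delta V(u_0)}$. By \eqref{e:DP} and the Markov property,
\[
 D\cP_2\varphi(u_0)\xi=\E\bigl[\mathbf 1_B\,D\cP_1\varphi(u_1)J_{0,1}\xi\bigr]
 +\E\bigl[\mathbf 1_{B^c}\,D\varphi(u_2)J_{0,2}\xi\bigr]\;.
\]
By Lemma~\ref{l:local} and Jensen's inequality, the first term is bounded by
$C_{r,\eps}\|\varphi(u_2)\|_{L^q}+\eps\|D\varphi(u_2)\|_{L^q}$. The second is bounded by
\[
 \P(B^c)^{1/6}\,\|J_{0,2}\|_{L^6}\,\|D\varphi(u_2)\|_{L^q}
 \le Cr^{-1/6}e^{\delta V(u_0)/3}\,\|D\varphi(u_2)\|_{L^q}\;,
\]
with $C$ independent of $r$. Choose $r$ so large that $Cr^{-1/6}\le\eps$, take the
supremum over $\xi$, and raise to the power $q$. Since $\eps$ is arbitrary, the claim
follows.
\end{proof}

\subsection{Iteration}

\begin{proof}[Proof of Theorem~\ref{t:smooth}]
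Take $\delta=(1-\eta)\min(\kappa,\frac14)$ and $\eps=\lambda^q/C_L$ in
Lemma~\ref{l:two}. For $0\le k\le n$, set
\[
 w_k=\exp\Bigl(\delta\sum_{j<k}V(u_{2j})\Bigr)\;,\qquad
 b_k=\E\bigl[w_k\,\|D\cP_{2(n-k)}\varphi(u_{2k})\|^q\bigr]\;.
\]
Applying the lemma to $\cP_{2(n-k-1)}\varphi$ at the point $u_{2k}$, and then Jensen's
inequality and the Markov property, we obtain
$b_k\le C\,\E[w_k|\varphi(u_{2n})|^q]+\eps b_{k+1}$. Hence
\[
 \|D\cP_{2n}\varphi(u_0)\|^q=b_0\le C\sum_{k<n}\eps^k\,\E\bigl[w_k|\varphi(u_{2n})|^q\bigr]
 +\eps^n\,\E\bigl[w_n\|D\varphi(u_{2n})\|^q\bigr]\;.
\]
By \eqref{e:mom}, $\eps^k\|w_k\|_{L^4}\le\lambda^{qk}e^{\kappa V(u_0)}$. H\"older's
inequality with exponents $4$ and $4/3$ now yields
\[
 \|D\cP_{2n}\varphi(u_0)\|^q\le e^{\kappa V(u_0)}
 \Bigl(\frac{C}{1-\lambda^q}\|\varphi(u_{2n})\|_{L^2}^q
 +\lambda^{qn}\|D\varphi(u_{2n})\|_{L^2}^q\Bigr)\;.
\]
Taking $q$th roots gives \eqref{e:grad}.
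\end{proof}

\section{A pathwise bound on the Malliavin matrix}\label{s:mall}

Fix $T>0$. In this section we use only Assumption~\ref{a:reg}. All probability enters
through the following form of H\"older roughness \cite{HP13}, which we prove in
Section~\ref{s:rough}.

\begin{lemma}\label{l:rough}
There is a random variable $\rho\ge1$, with moments of all orders, such that
$|W_t|\le\rho$ and $|W_t-W_s|\le\rho|t-s|^{2/5}$ on $[0,T]$, and such that
\begin{equation}\label{e:rough}
 \osc_{t\in I'}\,(e\cdot W_t)\ge\rho^{-1}|I'|^{2/3}\,|e|
\end{equation}
for every $e\in\R^d$ and every interval $I'\subset[0,T]$ of length at most $1$.
\end{lemma}

From now on we consider any path $W$ with $\rho<\infty$ and any solution that exists on
$[0,T]$, and we set
\[
 R=\rho+\sup_{T/2\le t\le T}\|u_t\|\;.
\]
Given an orthogonal projection $\Pi$ of finite rank, let
$\cS_\alpha=\{z\ne0:\|\Pi z\|\ge\alpha\|z\|\}$.

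\begin{theorem}\label{t:mall}
Let $\alpha\in(0,1)$. Suppose that $Q_1,\dots,Q_n\in\cB$ and a measurable function
$\Lambda\ge0$ satisfy
\begin{equation}\label{e:Lambda}
 \sum_{i=1}^n\scal{\psi,Q_i(u)}^2\ge\Lambda(u)^2\,\|\Pi\psi\|^2
 \qquad\text{for all }u\in X,\ \psi\in Y\cap\cS_{\alpha/4}\;.
\end{equation}
Then there are constants $c,\theta>0$, independent of $u_0$ and $W$, such that
\begin{equation}\label{e:lower}
 \inf_{z\in\cS_\alpha}\frac{\scal{z,\cM_Tz}}{\|z\|^2}
 \ge c\Bigl(R+\int_{T/2}^T\frac{dt}{\Lambda(u_t)}\Bigr)^{-\theta}\;.
\end{equation}
The exponent $\theta$ depends only on the equation and on the $Q_i$.
\end{theorem}

\begin{remark}
Suppose, as in \cite[Sec.~6]{HM11}, that the $p$th moments of
$\sup_{[T/2,T]}\|u_t\|$ and of $\Lambda(u_t)^{-1}$, $t\in[T/2,T]$, are at most
$C_p\Psi^p(u_0)$ for all $p$, with $\Psi\ge1$. By Markov's inequality, the left side of
\eqref{e:lower} is then at most $\eps$ with probability at most
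$C_p\Psi^{\theta p}(u_0)\eps^p$. This is \cite[Thm~6.7]{HM11}, without its hypothesis
on the moments of the Jacobian.
\end{remark}

\subsection{Bounds on a short window}

Let $\ell_0\le\min(1,T/8)$ be a deterministic constant with
$(2\ell_0)^{1-a}\le c_0$. Fix $z$ with $\|z\|=1$, and set
\[
 \ell=\ell_0R^{-m/(1-a)}\;,\qquad I=[T-2\ell,\,T-\ell]\;,\qquad \psi_t=J_{t,T}^*z\;.
\]
By \eqref{e:short}, for $t\in[T-2\ell,T]$,
\begin{equation}\label{e:close}
 \|\psi_t-e^{-(T-t)L}z\|\le C_1\ell_0^{1-a}\;,\qquad\|\psi_t\|\le2\;,
\end{equation}
with $C_1$ independent of $\ell_0$. We write $x\lesssim y$ if $x\le CR^My$ for constants
$C,M$ that do not depend on $u_0$, $W$ or $z$. For instance, $1/\ell\lesssim1$. The
choices of $\ell_0$ and $T$ will affect prefactors only, and never exponents.

\begin{lemma}\label{l:reg}
For $\gamma\in[-a,\gamma_\star)$ and $\beta\in[-a,\beta_\star)$ there is $\vartheta>0$
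such that the norms of
\[
 v\ \text{ in }\ C^{\vartheta}(I,\cH_{\gamma+1})\cap C^{1+\vartheta}(I,\cH_\gamma)
 \qquad\text{and}\qquad
 \psi\ \text{ in }\ C^{\vartheta}(I,\cH_{\beta+1})\cap C^{1+\vartheta}(I,\cH_\beta)
\]
are $\lesssim1$. On $I$, one has $\dot v=F(u)$ and $\dot\psi=-DF(u)^*\psi$.
\end{lemma}

\begin{proof}
This is the usual parabolic bootstrap. If $y$ is a mild solution of $\dot y=-Ly+f$,
then for $0\le r<1-a$ and $\tau\le1$,
\begin{equation}\label{e:boot}
 \|y_t\|_{\sigma+r}\le C\tau^{-1}\sup_{[t-\tau,t]}\bigl(\|y\|_\sigma+\|f\|_{\sigma-a}\bigr)\;.
\end{equation}
For $y=v$ and $\sigma\in[0,\gamma_\star+a)$, we have
$\|f\|_{\sigma-a}\le C(R+\|v\|_\sigma)^m$ by \eqref{e:mild}. Finitely many uses of
\eqref{e:boot} show that $\|v\|_\sigma\lesssim1$ on $[3T/4,T]$ for each
$\sigma<\gamma_\star+1$, and the same then holds for $u$.

By Assumption~\ref{a:reg}.2, it follows that
$\|DN(u_t)^*\|_{\cH_\sigma\to\cH_{\sigma-a}}\lesssim1$ on this interval for
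$\sigma\in[0,\beta_\star+a)$. Transposing \eqref{e:dyson} term by term gives
\[
 \psi_t=e^{-(T-t)L}z+\int_t^Te^{-(r-t)L}DN(u_r)^*\psi_r\,dr\;.
\]
Start from \eqref{e:close} and use \eqref{e:boot} backwards in time, with $\tau$ a
fixed fraction of $\ell$. This shows that $\|\psi\|_\sigma\lesssim1$ on $I$ for each
$\sigma<\beta_\star+1$.

The two differential equations now hold in integrated form in $\cH_\gamma$ and
$\cH_\beta$, with right sides $\lesssim1$. So $v$ and $\psi$ are Lipschitz in these
spaces. Interpolating with the bounds above, we find that $v$ and $u$ are H\"older
continuous in each $\cH_\sigma$ with $\sigma<\gamma_\star+1$, and $\psi$ in each
$\cH_\sigma$ with $\sigma<\beta_\star+1$, with norms $\lesssim1$. The right sides of
the two equations are then H\"older continuous as well.
\end{proof}

\subsection{Propagation of smallness along brackets}

Let $\eps=\min(1,\scal{z,\cM_Tz})$. Call a function on $I$ \emph{small} if its supremum
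norm is $\lesssim\eps^c$ for some constant $c>0$. A function is small as soon as its
supremum norm is
\begin{equation}\label{e:rule}
 \lesssim\tau^{-r}\eps^c+\tau^{r'}\qquad\text{for all }\tau\in(0,\ell]\;,
\end{equation}
for some constants $c,r,r'>0$. To see this, take $\tau=\ell\eps^{c/(2r)}$, or let
$\tau\to0$ if $\eps=0$. We also use the interpolation inequality
\begin{equation}\label{e:interp}
 \sup_I\bigl(|A|+|\dot A|\bigr)\le
 C\bigl(\tau^{-3/2}\|A\|_{L^2(I)}+\tau^\vartheta\|A\|_{C^{1+\vartheta}(I)}\bigr)\;,
 \qquad\tau\in(0,\ell]\;.
\end{equation}
It follows by comparing $A$ with its first order Taylor polynomial on an interval of
length $\tau$.

\begin{proposition}\label{p:small}
For every $Q\in\cB$, the function $Z_Q(t)=\scal{\psi_t,Q(u_t)}$ is small.
\end{proposition}

\begin{proof}
For a regular polynomial $Q$, set
\[
 f(t,w)=\scal{\psi_t,Q(v_t+Gw)}\;,\qquad t\in I\;,\quad w\in\R^d\;.
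\]
This is a polynomial in $w$. By \eqref{e:regular} and Lemma~\ref{l:reg}, its
coefficients have norm $\lesssim1$ in $C^{1+\vartheta}(I)$. Indeed, their derivatives
have the form $\scal{\dot\psi,P(v)}+\scal{\psi,DP(v)\dot v}$ with $P$ satisfying
\eqref{e:regular}. The first term pairs $\cH_\beta$ with $\cH_{-\beta}$, and the second
pairs $\cH_{\beta+1}$ with $\cH_{-\beta-1}$. At the point $(t,W_t)$ we have
\begin{equation}\label{e:ident}
 f=Z_Q\;,\qquad\partial_{w_k}f=Z_{[g_k,Q]}\;,\qquad\partial_tf=Z_{[F,Q]}\;.
\end{equation}
Linear combinations of small functions are small. By the definition of $\cB$, the
following three steps therefore complete the proof.

\smallskip\noindent\emph{Step 1: $Z_{g_k}$ is small.}
By \eqref{e:M} and \eqref{e:close}, $\|Z_{g_k}\|_{L^2(I)}^2\le C\eps$. Apply
\eqref{e:interp} and \eqref{e:rule}.

\smallskip\noindent\emph{Step 2: if $Z_Q$ is small, then so is $Z_{[g_k,Q]}$.}
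Fix $s\in I$ and an interval $I'\subset I$ of length $\tau$ that contains $s$. Put
$e=\nabla_wf(s,W_s)$. For $t\in I'$, Taylor's formula gives
\[
 \bigl|Z_Q(t)-Z_Q(s)-e\cdot(W_t-W_s)\bigr|\lesssim|t-s|+|W_t-W_s|^2\lesssim\tau^{4/5}\;.
\]
Comparing with \eqref{e:rough}, we obtain
$|e|\lesssim\tau^{-2/3}\sup_I|Z_Q|+\tau^{2/15}$. By \eqref{e:ident}, this is
\eqref{e:rule} for $Z_{[g_k,Q]}$.

\smallskip\noindent\emph{Step 3: if $Z_Q$ is small, then so is $Z_{[F,Q]}$.}
By repeated use of Step~2, all $w$-derivatives of $f$ at $(t,W_t)$ are small. They
determine the polynomial $f(t,\cdot)$, and $|W_t|\le R$, so all its coefficients are
small. By \eqref{e:interp} and \eqref{e:rule}, so are their time derivatives. Hence
$\partial_tf(t,W_t)=Z_{[F,Q]}(t)$ is small.
\end{proof}

\subsection{Proof of Theorem~\ref{t:mall}}

Let $z\in\cS_\alpha$ be a unit vector. Since $\Pi$ has finite rank,
$\|\Pi(e^{-tL}-1)\|\to0$ as $t\to0$. By \eqref{e:close}, we can thus fix $\ell_0$,
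depending on $\Pi$ and $\alpha$ but not on $z$, $u_0$ or $W$, such that
$\|\Pi(\psi_t-z)\|\le\alpha/2$ on $I$. Then $\|\Pi\psi_t\|\ge\alpha/2$ and
$\psi_t\in\cS_{\alpha/4}$. By \eqref{e:Lambda} and Proposition~\ref{p:small},
$\Lambda(u_t)\lesssim\eps^c$ on $I$. If the integral in \eqref{e:lower} is infinite,
there is nothing to prove. Otherwise, divide by $\Lambda(u_t)$ and integrate over $I$
to get
\[
 1\lesssim\ell\lesssim\eps^c\int_{T/2}^T\frac{dt}{\Lambda(u_t)}\;.
\]
Since $\scal{z,\cM_Tz}\ge\eps$, this is \eqref{e:lower}. \qed

\subsection{Roughness of the Wiener process}\label{s:rough}

\begin{proof}[Proof of Lemma~\ref{l:rough}]
The upper bounds follow from Kolmogorov's criterion. For \eqref{e:rough}, define the
width $\omega(I')=\inf_{|e|=1}\osc_{I'}(e\cdot W)$, and let $\omega=\omega([0,1])$.

Consider the $d\times d$ Gaussian matrix $\Xi$ whose rows are the increments of $W$ over
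$d$ equal subintervals of $[0,1]$. If $\omega\le x$, then $|\Xi e|\le\sqrt d\,x$ for
some unit vector $e$. One coordinate of $e$ has modulus at least $d^{-1/2}$, so the
corresponding column of $\Xi$ lies within distance $dx$ of the span of the others. The
columns are independent, and so $\P(\omega\le x)\le Cx$.

Next, the widths of $k$ equal subintervals of $[0,1]$ are independent copies of
$\omega/\sqrt k$, and none of them exceeds $\omega$. Therefore
$\P(\omega\le x)\le(C\sqrt k\,x)^k$ for every $k$, and $1/\omega$ has moments of all
orders. Summing over the dyadic intervals $I'\subset[0,T]$ of length at most $1$, we
get for $p>6$
\[
 \E\sup_{I'}\Bigl(\frac{|I'|^{2/3}}{\omega(I')}\Bigr)^p
 \le T\sum_{j\ge0}2^{j(1-p/6)}\,\E\,\omega^{-p}<\infty\;.
\]
Every interval of length $\tau\le1$ contains a dyadic interval of length at least
$\tau/4$, which concludes the proof.
\end{proof}

\section{Constant brackets and the main theorem}\label{s:end}

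\subsection{Verifying and using the bracket condition}

\begin{proposition}\label{p:jacobi}
If $\gamma_\star=\infty$ and $m\ge2$, then the set $A_\infty$ of
Remark~\ref{r:brackets} is contained in $\cB$. In particular,
Assumption~\ref{a:hor} holds if $A_\infty$ spans a dense subspace.
\end{proposition}

\begin{proof}
Here $X=\cH_\infty$. The continuous polynomials from $\cH_\infty$ to itself form a Lie
algebra that contains $F$ and the $g_k$. Each of them extends to a map from some
$\cH_\gamma$ into $\cH_1$, and is thus regular. So $\cB$ lies in this algebra and is
stable under $[F,\cdot\,]$. By the Jacobi identity, the polynomials $P$ with
$[P,\cB]\subset\cB$ form a Lie subalgebra. It contains $F$ and the $g_k$, and hence all
of $\cB$. If $h_1,\dots,h_m\in\cB$ are constant, it follows that
\[
 m!\,N_m(h_1,\dots,h_m)=[h_m,\dots[h_2,[h_1,F]]\dots]\in\cB\;. \qedhere
\]
\end{proof}

\begin{corollary}\label{c:const}
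Let Assumptions~\ref{a:reg} and \ref{a:hor} hold. For every $\Pi$ and $\alpha$, the
left side of \eqref{e:lower} is at least $cR^{-\theta}$ for some $c,\theta>0$.
Moreover, $\cA_T$ has dense range whenever $R<\infty$.
\end{corollary}

\begin{proof}
Choose a finite-dimensional space $E\subset\cH$ of constant elements of $\cB$ whose
orthogonal projection $P_E$ satisfies $\|\Pi(1-P_E)\|\le\alpha/8$. For
$\psi\in\cS_{\alpha/4}$ we then have
$\|\Pi\psi\|\le\|P_E\psi\|+\frac12\|\Pi\psi\|$. So \eqref{e:Lambda} holds with
$\Lambda=\frac12$ for an orthonormal basis of $E$, and Theorem~\ref{t:mall} gives the
first claim. That claim holds on every path with $R<\infty$, and every $z\ne0$ lies in
$\cS_{1/2}$ when $\Pi$ is the projection onto $z$. Hence $\cA_T^*$ is injective.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}

The estimate \eqref{e:grad} follows from Corollary~\ref{c:const} and
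Theorem~\ref{t:smooth}. Since $V$ is locally bounded, it gives
$\|D\cP_{2n}\varphi\|\le C(\|\varphi\|_\infty+\lambda^n\|D\varphi\|_\infty)$ in a
neighbourhood of each point. This is the criterion of \cite[Prop.~3.12]{HM06} for the
asymptotic strong Feller property, and the proof of that criterion is local.

For the second part, we use Malliavin's criterion \cite[Sec.~2.1]{Nua06}: a random
vector has a $C^\infty$ density if its components belong to $\mathbb D^\infty$ and the
inverse of its Malliavin matrix has moments of all orders. The Malliavin matrix of
$\cT u_T$ is $\cT\cM_T\cT^*$. Let $\Pi$ be the projection onto the range of the
injective map $\cT^*$. By Corollary~\ref{c:const}, the smallest eigenvalue of
$\cT\cM_T\cT^*$ is at least $cR^{-\theta}$, and $R$ has moments of all orders by
Lemmas~\ref{l:mom} and \ref{l:rough}.

It remains to bound the derivatives $y_t=\cD_{h_1}\cdots\cD_{h_n}u_t$. For $n=1$, we
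have $\|y_t\|\le CS_T\|h_1\|_{L^1}$. For $n\ge2$, we have
$y_t=\int_0^tJ_{r,t}f_r\,dr$, where $f_r\in\cH_{-a}$ is a finite sum of terms
$D^jN(u_r)$, $j\ge2$, applied to derivatives of lower order. Write
$J_{r,t}=J_{r',t}J_{r,r'}$ with $r'=\min\bigl(t,r+(c_0S_T^{-m})^{1/(1-a)}\bigr)$. Then
\eqref{e:short} gives $\|J_{r,t}\|_{\cH_{-a}\to\cH}\le CS_T^C(t-r)^{-a}$. By induction
on $n$,
\[
 \sup_{t\le T}\|y_t\|\le C_nS_T^{C_n}\prod_{i=1}^n\|h_i\|_{L^1}\;.
\]
A bounded multilinear form on $L^1$ has a bounded kernel. The $n$th derivative of
$\cT u_T$ therefore has Hilbert--Schmidt norm at most $C_nS_T^{C_n}$, which has moments
of all orders. Finally, a Hilbert-valued functional that is $C^1$ along almost every
line in each Cameron--Martin direction, and that lies in $L^p$ together with its
derivative, belongs to $\mathbb D^{1,p}$ (see \cite{Sug85} or \cite[Ch.~5]{Bog98}). By
the discussion after Lemma~\ref{l:mom}, this applies to $\cT u_T$ and to each of its
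derivatives. Hence the components of $\cT u_T$ belong to $\mathbb D^\infty$. \qed

\end{document}
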